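\documentclass{article}
\usepackage[margin=1.15in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}

\title{A short proof of the risk bounds for locally private estimation of power sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the estimation of $F_\ga=\sum_{k=1}^K p_k^\ga$, $\ga>0$, from $\al$-locally differentially private views of $n$ draws from a discrete distribution $p$. Butucea and Issartel bounded the quadratic risk of a plug-in estimator, a thresholded estimator and a sequentially interactive estimator, and their main result combines these bounds. We give a short, self-contained proof of these upper bounds, for the same estimators and with no loss in $K$, $n$ or $\al$. The proof does not separate bias from variance. It linearizes the clipped power function in the unclipped noise and adds up the remainders by Minkowski's inequality. The same linearization yields an interactive estimator with a polynomially smaller risk bound for $1<\ga<3/2$ and moderate $K$. We also include a direct proof of their minimax lower bounds.
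\end{abstract}

\section{Introduction}

The R\'enyi and Tsallis entropies and the collision probability of a distribution $p=(p_1,\dots,p_K)$ are all functions of a power sum
\[
F_\ga(p)=\sum_{k=1}^K p_k^\ga,\qquad \ga>0 .
\]
When the sample is confidential, such quantities have to be estimated from randomized data. Butucea and Issartel \cite{BI} studied this problem under local differential privacy. Their main result \cite[Corollary 2.5]{BI} gives an estimator of $F_\ga$ and a bound on its risk in each regime of $\ga$, $K$, the sample size and the privacy level. The purpose of this paper is to prove that result in a simpler way.

\subsection{Plug-in Approach}

A plug-in estimator replaces each $p_k$ by an estimate. For direct observations, Jiao \textit{et al.} \cite{Jiao} analyze it by treating its bias and its variance separately, and \cite{BI} takes the same route for private observations. There the estimates of $p_k$ may be negative and have to be clipped. The analysis then distinguishes small from large $p_k$, bounds the bias caused by clipping, expands both $x^\ga$ and $x^{2\ga}$ to control each variance, and uses negative association to discard the covariances. Altogether, the upper bounds of \cite{BI} rest on ten lemmas.

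\subsection{Differential Privacy}

In the local model of differential privacy \cite{Dwork,DJW}, every individual randomizes their own datum before releasing it. A privacy mechanism (PM) is \textit{sequentially interactive} if this randomization may depend on earlier releases, and \textit{non-interactive} otherwise. With $n$ individuals and privacy level $\al$, the Laplace mechanism estimates each $p_k$ with an error of order
\[
\ep:=(\al^2n)^{-1/2},
\]
however small $p_k$ is. This uniformity of the noise is what makes a short proof possible.

\subsection{Contributions}

Our argument is the following, say for $1<\ga\le2$. If $\xi_k$ is the error on $p_k$ \textit{before} clipping, then
\[
\big(\text{clipped value of }p_k+\xi_k\big)^\ga=p_k^\ga+\ga p_k^{\ga-1}\xi_k+O(|\xi_k|^\ga),
\]
uniformly in $p_k\in[0,1]$ and $\xi_k\in\R$. Summed over $k$, the linear terms form a centered mean of i.i.d.\ variables, whose variance is explicit. The remainders have total $L^2$ norm $O(K\ep^\ga)$ by the triangle inequality, whatever their dependence. This is already the size of the bias term in \cite{BI}, so nothing is lost, and none of the four steps listed above is needed.

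Two elementary lemmas thus replace the ten. The complete proof of the main result (Corollary~\ref{main}) consists of Sections~\ref{A:plug}--\ref{A:main} and Appendix~\ref{B}. The same lemmas give the distribution-dependent bound for the plug-in estimator and the bound for the thresholded estimator; see Table~\ref{tab}.

We add two complements, which the main proof does not use. An affine combination of two estimators of \cite{BI} removes the term $K^{3-2\ga}\ep^2$ from their rate (Proposition~\ref{onestep}). Their minimax lower bounds follow from a short two-point argument (Theorem~\ref{lower}).

\begin{table}[ht]
\centering
\caption{The upper bounds of \cite{BI} and their proofs in this paper}
\label{tab}
\smallskip
\begin{tabular}{llll}
\toprule
Estimator & In \cite{BI} & Here & Argument\\
\midrule
Plug-in & Theorem 2.1 & Theorem~\ref{plug} & linearization and Minkowski\\
Thresholded & Theorem 2.3 & Theorem~\ref{thresh} & the same, on the selected cells\\
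Two-step & Theorem 2.4 & Theorem~\ref{two} & H\"older continuity and Minkowski\\
Combined & Corollary 2.5 & Corollary~\ref{main} & comparison of $K$ with $1/\ep$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Literature}

\textit{Private setting.} The estimators and statements in Table~\ref{tab} are those of \cite{BI}, which contains the only proof of the main result known to us. The two-step mechanism originates in the work of Butucea, Rohde and Steinberger \cite{BRS} on the quadratic functional, which builds on \cite{RS}.

Recently, Issartel \cite{I26} proved general lower bounds for non-interactive mechanisms and used them to close the polynomial gaps for entropy and power sums in that class. His paper also announces new upper bounds. We have consulted its general lower bounds but not the proofs of its upper bounds, so we cannot exclude some overlap in the non-interactive case.

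\textit{Smooth functionals.} Splitting the error of a plug-in estimator into a linear term and a H\"older remainder is the classical delta method. Non-asymptotic versions appear in Koltchinskii and Zhilova \cite{KZ} and Koltchinskii and Li \cite{KL}. Our observation is that it applies cell by cell to the clipped private estimator, down to $p_k=0$, and recovers the bounds of \cite{BI} in full. The correction in Proposition~\ref{onestep} is the usual one-step correction of semiparametric statistics; see for instance \cite{BKW}.

\section{Estimators and results}

Let $\Pcal_K$ be the set of probability vectors on $[K]=\{1,\dots,K\}$, with $K\ge2$. The confidential data $x_1,x_2,\dots$ are i.i.d.\ with law $p\in\Pcal_K$. As in \cite{BI}, we assume that $\al\in(0,1)$ and $\al^2n\ge1$, so that $\ep\le1$, and procedures that split the sample use two groups of $n$ individuals.

\textit{Notation.} We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ depending only on $\ga$. The symbols $\wedge$ and $\vee$ stand for minimum and maximum, and $\|X\|=(\E X^2)^{1/2}$. We fix a numerical constant $c\ge1$ and set $\tau=c\ep$. The clipped power function is
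\[
g_s(y)=\big((y\vee0)\wedge2\big)^s,\qquad y\in\R,\ s>0 .
\]

\subsection{LDP setup}

Individual $i$ releases $z_i$, drawn from a kernel $Q_i(\cdot\mid x_i,z_1,\dots,z_{i-1})$. The PM is $\al$-locally differentially private ($\al$-LDP) if
\[
Q_i(\cdot\mid k,z_1,\dots,z_{i-1})\le e^\al\,Q_i(\cdot\mid k',z_1,\dots,z_{i-1})
\]
for all $i$, all $k,k'\in[K]$ and all $z_1,\dots,z_{i-1}$.

\subsection{Non-interactive privacy mechanism}

The Laplace PM releases
\begin{equation}\label{laplace}
z_{ik}=\one_{\{x_i=k\}}+\frac2\al\,w_{ik},\qquad k\in[K],
\end{equation}
where the $w_{ik}$ have density $\frac12e^{-|w|}$ and are independent of each other and of the data. It is $\al$-LDP because a change of $x_i$ moves the vector of indicators by at most $2$ in $\ell_1$ norm. We put
\[
\hat z_k=\frac1n\sum_{i=1}^nz_{ik},\qquad \xi_k=\hat z_k-p_k .
\]
Superscripts $(1)$ and $(2)$ indicate the group when the sample is split.

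\subsection{Plug-in estimator}

The plug-in estimator is $\hat F_\ga=\sum_{k}g_\ga(\hat z_k)$.

\begin{thm}\label{plug}
For all $\ga>0$ and $p\in\Pcal_K$,
\begin{equation}\label{plug1}
\E(\hat F_\ga-F_\ga)^2\lesssim K^2\ep^{2\ga}
+\one_{\{\ga>2\}}\,\ep^4\Big(\sum_{k:\,p_k\ge\tau}p_k^{\ga-2}\Big)^2
+\one_{\{\ga>1\}}\,\ep^2\sum_{k:\,p_k\ge\tau}p_k^{2\ga-2},
\end{equation}
and
\begin{equation}\label{plug2}
\E(\hat F_\ga-F_\ga)^2\lesssim K^2\ep^{2\ga}+\one_{\{\ga>1\}}\big((K\wedge\tau^{-1})^{3-2\ga}\vee1\big)\,\ep^2 .
\end{equation}
\end{thm}

\subsection{Thresholded plug-in estimator}

For $\ga<1$, the thresholded estimator is $\overline F_\ga=\one_{\{K\le\tau^{-1}\}}\hat F_\ga$. For $\ga>1$, both groups use \eqref{laplace}, and the first group selects the cells to be estimated by the second:
\[
\overline F_\ga=\sum_{k:\,\hat z^{(1)}_k\ge\hat\tau}g_\ga\big(\hat z^{(2)}_k\big),
\qquad \hat\tau=384\,\ep\sqrt L,\qquad L=\log(Kn).
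\]

\begin{thm}\label{thresh}
Assume $n\ge2\log K$. For all $p\in\Pcal_K$, the risk $\E(\overline F_\ga-F_\ga)^2$ is at most a constant depending only on $\ga$ times
\begin{align*}
&\textup{1) } \ga\in(0,1): && K^{2(1-\ga)}\wedge K^2\ep^{2\ga},\\
&\textup{2) } \ga>1: && \big(L^{\ga-1}\ep^{2\ga-2}+\ep^2\big)\wedge\big(K^2L^\ga\ep^{2\ga}+(K^{3-2\ga}\vee1)\,\ep^2\big).
\end{align*}
\end{thm}

\subsection{Two-step procedure}

Let $\ga>1$ and $z_\al=2^{\ga-1}\frac{e^\al+1}{e^\al-1}$. The first group uses \eqref{laplace}. An individual of the second group who holds the value $k$ releases
\[
z_i^{(2)}=\pm z_\al\quad\text{with probability}\quad\frac12\Big(1\pm\frac{g_{\ga-1}(\hat z_k^{(1)})}{z_\al}\Big).
\]
The ratio of any two such probabilities is at most $(z_\al+2^{\ga-1})/(z_\al-2^{\ga-1})=e^\al$, so this sequentially interactive PM is $\al$-LDP. The estimator is $\widetilde F_\ga=\frac1n\sum_{i=1}^nz_i^{(2)}$.

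\begin{thm}\label{two}
For all $\ga>1$ and $p\in\Pcal_K$, we have $\E(\widetilde F_\ga-F_\ga)^2\lesssim\ep^{2((\ga-1)\wedge1)}$.
\end{thm}

This implies both inequalities of \cite[Theorem 2.4]{BI}. The first of them has two further nonnegative terms, which are not needed.

\subsection{Combined estimator and optimality}

If $K\le1/\ep$, let $\hat E_\ga=\hat F_\ga$. If $K>1/\ep$, let $\hat E_\ga=\overline F_\ga=0$ for $\ga<1$, and $\hat E_\ga=\widetilde F_\ga$ for $\ga>1$. The main result of \cite{BI} reads as follows; we also cover the value $\ga=3/2$, which is omitted there.

\begin{cor}[Main result]\label{main}
For all $K\ge2$,
\[
\sup_{p\in\Pcal_K}\E(\hat E_\ga-F_\ga)^2\lesssim
\begin{cases}
K^{2(1-\ga)}\wedge\dfrac{K^2}{(\al^2n)^\ga}, & 0<\ga<1,\\[3mm]
\dfrac1{(\al^2n)^{\ga-1}}\wedge\Big(\dfrac{K^2}{(\al^2n)^\ga}+\dfrac{K^{3-2\ga}\vee1}{\al^2n}\Big), & 1<\ga<2,\\[3mm]
\dfrac1{\al^2n}, & \ga\ge2 .
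\end{cases}
\]
\end{cor}

The rate for $\ga\ge2$ is optimal by the next theorem. Let $R^*$ be the infimum of $\sup_{p\in\Pcal_K}\E(\hat F-F_\ga)^2$ over all sequentially interactive $\al$-LDP mechanisms on $n$ individuals and all estimators $\hat F$.

\begin{thm}\label{lower}
For all $\ga>0$ with $\ga\ne1$, we have $R^*\gtrsim\ep^2+\ep^{2\ga}$. Moreover,
\[
R^*\gtrsim K^{2(1-\ga)}\wedge K^{2-\ga}\ep^{2\ga}\quad(0<\ga<1),
\qquad
R^*\gtrsim\ep^{4(\ga-1)}\wedge K^{2-\ga}\ep^{2\ga}\quad(1<\ga<2).
\]
\end{thm}

These are Theorems 2.6 and 2.7 of \cite{BI}, since $e^{2\al}-e^{-2\al}\asymp\al$ on $(0,1)$.

\subsection{Discussion}

In our proof, the term $K^{3-2\ga}\ep^2$ comes only from the linear part of the plug-in error. The second group of the two-step procedure can be used to cancel that part.

\begin{prp}\label{onestep}
Let $1<\ga\le2$ and $\check F_\ga=\ga\widetilde F_\ga-(\ga-1)\hat F^{(1)}_\ga$, where $\hat F_\ga^{(1)}$ is the plug-in estimator of the first group. For all $p\in\Pcal_K$,
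\[
\E(\check F_\ga-F_\ga)^2\lesssim K^2\ep^{2\ga}+\ep^2 .
\]
\end{prp}

Take $1<\ga<3/2$ and $K=\lfloor\ep^{1-\ga}\rfloor$, with $\ep\to0$. Then $\check F_\ga$ attains the optimal rate $\ep^2$, whereas the bound of Corollary~\ref{main} is of order $\ep^{2-(\ga-1)(3-2\ga)}$. It was conjectured in \cite{BI} that the upper bounds there are tight up to logarithms. Over sequentially interactive mechanisms, this is therefore false for $1<\ga<3/2$.

We do not determine the interactive minimax rate for $\ga<2$ and general $K$. Nor do we revisit \cite[Proposition 2.2]{BI}, a lower bound specific to the plug-in estimator on which none of the above results depends.

\appendix

\section{Proofs of upper bounds}

The proofs use only Lemmas~\ref{noise} and~\ref{power}, which are stated and proved in Appendix~\ref{B}.

\subsection{Plug-in estimator (proof of Theorem~\ref{plug})}\label{A:plug}

\underline{Case $\ga\le1$.} By Minkowski's inequality, \eqref{holder} and \eqref{moments},
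\[
\|\hat F_\ga-F_\ga\|\lesssim\sum_k\big\||\xi_k|^\ga\big\|\lesssim K\ep^\ga .
\]

\noindent\underline{Case $\ga>1$.} For $S\subset[K]$, write
\[
D_S:=\sum_{k\in S}\big(g_\ga(\hat z_k)-p_k^\ga\big)=\sum_{k\in S}r_k+\ga\sum_{k\in S}p_k^{\ga-1}\xi_k,
\]
where $r_k$ is the remainder in \eqref{taylor} at $u=p_k$, $h=\xi_k$. We apply Minkowski's inequality and \eqref{moments} to the first sum, and \eqref{linear} to the second:
\begin{equation}\label{key}
\|D_S\|\lesssim|S|\,\ep^\ga+\one_{\{\ga>2\}}\,\ep^2\sum_{k\in S}p_k^{\ga-2}+\ep\Big(\sum_{k\in S}p_k^{2\ga-2}\Big)^{1/2}.
\end{equation}
Take $S=[K]$. The cells with $p_k<\tau=c\ep$ contribute $\lesssim K\ep^\ga$ to each of the last two terms, which proves \eqref{plug1}.

It remains to bound these two terms uniformly in $p$. Put $v(m)=m^{3-2\ga}\vee1$ if $\ga<3/2$, and $v(m)=1$ otherwise; this function is nondecreasing. For every $S$,
\begin{equation}\label{sums}
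\one_{\{\ga>2\}}\,\ep^2\sum_{k\in S}p_k^{\ga-2}\le|S|\,\ep^\ga+\ep,
\qquad\quad
\sum_{k\in S}p_k^{2\ga-2}\le v(|S|).
\end{equation}
For the first inequality, $\ep^2p_k^{\ga-2}$ is at most $\ep^\ga$ if $p_k\le\ep$, and at most $\ep p_k$ otherwise. The second follows from concavity if $\ga<3/2$, and from $p_k^{2\ga-2}\le p_k$ otherwise. Inserting \eqref{sums} in \eqref{plug1} with $S=\{k:p_k\ge\tau\}$, which has at most $K\wedge\tau^{-1}$ elements, gives \eqref{plug2}. \hfill$\square$

\subsection{Interactive privacy mechanism (proof of Theorem~\ref{two})}\label{A:two}

Given the releases of the first group, the $z_i^{(2)}$ are i.i.d., with mean $M=\sum_kp_k\,g_{\ga-1}(\hat z_k^{(1)})$ and absolute value $z_\al\le3\cdot2^{\ga-1}/\al$. Hence
\begin{equation}\label{second}
\|\widetilde F_\ga-M\|\le z_\al/\sqrt n\lesssim\ep .
\end{equation}
By Minkowski's inequality, \eqref{holder}, \eqref{moments} and $\sum_kp_k=1$,
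\[
\|M-F_\ga\|\le\sum_kp_k\,\big\|g_{\ga-1}(\hat z_k^{(1)})-p_k^{\ga-1}\big\|\lesssim\ep^{(\ga-1)\wedge1}.
\]
Adding the two bounds and using $\ep\le1$ proves the theorem. \hfill$\square$

\subsection{Combined estimator (proof of Corollary~\ref{main})}\label{A:main}

\underline{Case $\ga<1$.} The plug-in estimator has risk $\lesssim K^2\ep^{2\ga}$. The estimator $0$ has risk $F_\ga^2\le K^{2(1-\ga)}$, by concavity. Since $K^2\ep^{2\ga}\le K^{2(1-\ga)}$ exactly when $K\ep\le1$, the estimator $\hat E_\ga$ attains the smaller bound.

\smallskip
\noindent\underline{Case $\ga>1$.} By Theorems~\ref{plug} and~\ref{two}, the risks of $\hat F_\ga$ and $\widetilde F_\ga$ are respectively $\lesssim R_1$ and $\lesssim R_2$, where
\[
R_1=K^2\ep^{2\ga}+v(K)\,\ep^2,\qquad R_2=\ep^{2\ga-2}+\ep^2 .
\]
If $K\ep>1$, then $R_2\le R_1$ term by term. If $K\ep\le1$, then $K^2\ep^{2\ga}\le\ep^{2\ga-2}$ and $v(K)\ep^2\le\ep^{2\ga-1}\vee\ep^2$, so $R_1\le2R_2$. In both cases $\hat E_\ga$ has risk $\lesssim R_1\wedge R_2$. Finally, $R_2\le2\ep^{2\ga-2}$ for $\ga<2$, and $R_2\le2\ep^2$ for $\ga\ge2$. \hfill$\square$

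\subsection{Thresholded estimator (proof of Theorem~\ref{thresh})}

For $\ga<1$, the argument of Section~\ref{A:main} applies, because $\tau\asymp\ep$.

Let $\ga>1$, and let $G$ be the event $\max_k|\xi_k^{(1)}|\le\hat\tau/2$. The assumptions give $\log2\le L\le n$, so $\hat\tau\ge\ep$ and we may take $\lambda=\pm\sqrt L/4$ in \eqref{mgf}. By Markov's inequality and a union bound,
\[
\Pb(G^c)\le2Ke^{9L/16-48L}\le2K(Kn)^{-47}.
\]
As $|\overline F_\ga-F_\ga|\le2^\ga K$, the event $G^c$ contributes $\lesssim1/n\le\ep^2$ to the risk.

Now condition on the first group and suppose that $G$ holds. Let $S=\{k:\hat z_k^{(1)}\ge\hat\tau\}$ and $m=K\wedge(2/\hat\tau)$. We have $p_k\ge\hat\tau/2$ on $S$ and $p_k\le3\hat\tau/2$ outside $S$. Therefore
\[
|S|\le m,\qquad\sum_{k\notin S}p_k^\ga\lesssim K\hat\tau^\ga\wedge\hat\tau^{\ga-1}\le m\hat\tau^\ga .
\]
Moreover $\overline F_\ga-F_\ga=D_S-\sum_{k\notin S}p_k^\ga$, where $D_S$ is computed from the second group. That group is independent of the first, so \eqref{key} and \eqref{sums} apply conditionally and yield
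\[
\E(\overline F_\ga-F_\ga)^2\lesssim m^2\hat\tau^{2\ga}+v(m)\,\ep^2 .
\]
Using $m\le K$ gives the second expression of the minimum in the theorem. Using $m\le2/\hat\tau$ gives the first, since $\ep^2\le\hat\tau$ implies $\hat\tau^{2\ga-3}\ep^2\le\hat\tau^{2\ga-2}$. \hfill$\square$

\subsection{Corrected estimator (proof of Proposition~\ref{onestep})}

Let $y_k=g_1(\hat z_k^{(1)})\in[0,2]$, so that $|y_k-p_k|\le|\xi_k^{(1)}|$. With $M$ as in Section~\ref{A:two},
\[
\check F_\ga-F_\ga=\ga(\widetilde F_\ga-M)-\sum_k\big[p_k^\ga-y_k^\ga-\ga y_k^{\ga-1}(p_k-y_k)\big].
\]
Apply \eqref{taylor} with $u=y_k/2$ and $u+h=p_k/2$, and multiply by $2^\ga$. This shows that the $k$th bracket is $\lesssim|\xi_k^{(1)}|^\ga$ in absolute value. Minkowski's inequality, \eqref{second} and \eqref{moments} then give $\|\check F_\ga-F_\ga\|\lesssim\ep+K\ep^\ga$. \hfill$\square$

\section{Lemmas for upper bounds}\label{B}

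\begin{lem}[The noise]\label{noise}
For all $a\in\R^K$, $k\in[K]$ and $s>0$,
\begin{align}
\Big\|\sum_ja_j\xi_j\Big\|&\le3\ep\Big(\sum_ja_j^2\Big)^{1/2},\label{linear}\\
\E\,e^{\lambda\xi_k/\ep}&\le e^{9\lambda^2}\qquad\text{for }|\lambda|\le\sqrt n/4,\label{mgf}\\
\big\||\xi_k|^s\big\|&\le C_s\,\ep^s,\label{moments}
\end{align}
where $C_s$ depends only on $s$.
\end{lem}

\begin{proof}
The sum in \eqref{linear} is the centered mean of $n$ independent copies of $a_{x_1}+\frac2\al\sum_ja_jw_{1j}$, whose variance is at most $(1+8/\al^2)\sum_ja_j^2\le9\al^{-2}\sum_ja_j^2$.

Next, $\xi_k/\ep=n^{-1/2}\sum_i(b_i+2w_{ik})$, where the $b_i=\al(\one_{\{x_i=k\}}-p_k)$ are centered and $|b_i|\le1$. For $|t|\le1/4$, the inequality $e^y\le1+y+y^2$ on $[-1,1]$ gives $\E e^{tb_i}\le e^{t^2}$, and $\E e^{2tw_{ik}}=(1-4t^2)^{-1}\le e^{8t^2}$. Taking $t=\lambda/\sqrt n$ and using independence proves \eqref{mgf}.

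Finally, \eqref{moments} follows from \eqref{mgf} with $\lambda=\pm1/4$, because $|y|^{2s}/(e^{y/4}+e^{-y/4})$ is bounded on $\R$.
\end{proof}

\begin{lem}[The clipped power]\label{power}
Let $u\in[0,1]$ and $h\in\R$. For $s>0$,
\begin{equation}\label{holder}
|g_s(u+h)-u^s|\le C_s\,|h|^{s\wedge1},
\end{equation}
where $C_s$ depends only on $s$. For $\ga>1$,
\begin{equation}\label{taylor}
\big|g_\ga(u+h)-u^\ga-\ga u^{\ga-1}h\big|\lesssim|h|^\ga+\one_{\{\ga>2\}}\,u^{\ga-2}h^2 .
\end{equation}
\end{lem}

\begin{proof}
Clipping is $1$-Lipschitz and fixes $u$, and $y\mapsto y^s$ is H\"older continuous with exponent $s\wedge1$ on $[0,2]$. This gives \eqref{holder}.

If $|h|\ge u/2$, each of the three terms on the left of \eqref{taylor} is $\lesssim|h|^\ga$ in absolute value. If $|h|<u/2$, then $u+h\in(u/2,3u/2)$ is not clipped, and Taylor's formula bounds the left side by a constant times $u^{\ga-2}h^2$. When $\ga\le2$ this is at most $|h|^\ga$, because $|h|\le u$.
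\end{proof}

\section{Proofs of lower bounds}

\textbf{Proof of Theorem~\ref{lower}.} We use paired perturbations, as in \cite{BI}, and average a Kullback--Leibler divergence over their signs, as in \cite{DJW,BRS}. We then keep a single alternative that depends on the mechanism, a device used for non-interactive mechanisms in \cite{I26}.

\smallskip
\noindent\textit{$1^\circ$. Reduction to two points.} Fix a PM, and let $P_p$ be the law of the releases under $p$. Let $m\le K/2$ and $\de>0$ satisfy $m\de^2\le\ep^2/4$. Suppose that $p$ and all the vectors
\[
p^\nu=p+\de\sum_{j=1}^m\nu_j(e_{2j-1}-e_{2j}),\qquad\nu\in\{-1,1\}^m,
\]
belong to $\Pcal_K$, where $(e_k)$ is the canonical basis of $\R^K$.

Fix $i$ and the past $z_1,\dots,z_{i-1}$. The laws $Q_i(\cdot\mid k,z_1,\dots,z_{i-1})$ have densities $q_k$ with respect to a common measure, and $q_*\le q_k\le e^\al q_*$ for $q_*=\min_kq_k$. The conditional densities of $z_i$ under $p$ and $p^\nu$ are $f=\sum_kp_kq_k$ and $f_\nu=\sum_kp_k^\nu q_k\ge q_*$. Bounding $\KL$ by $\chi^2$ and averaging over uniform signs, we get
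\[
\E_\nu\KL(f,f_\nu)\le\int\frac{\E_\nu(f-f_\nu)^2}{q_*}
=\de^2\sum_{j=1}^m\int\frac{(q_{2j-1}-q_{2j})^2}{q_*}
\le m\de^2(e^\al-1)^2\le\frac1n ,
\]
where we used $\int q_*\le1$ and $e^\al-1\le2\al$. In the chain rule for $\KL(P_p,P_{p^\nu})$ the past is drawn from $P_p$, which does not depend on $\nu$. Hence $\E_\nu\KL(P_p,P_{p^\nu})\le1$, and some $\nu$ satisfies $\KL(P_p,P_{p^\nu})\le1$. If $m=1$, both signs do, because $(f-f_\nu)^2$ does not depend on $\nu$.

For such a $\nu$, put $\Delta=|F_\ga(p^\nu)-F_\ga(p)|$. Le Cam's two-point bound and Pinsker's inequality \cite[Chapter 2]{Tsy} show that every estimator has, at $p$ or at $p^\nu$, a risk of at least
\[
\frac{\Delta^2}{8}\Big(1-\sqrt{\KL(P_p,P_{p^\nu})/2}\Big)\gtrsim\Delta^2 .
\]

\noindent\textit{$2^\circ$. One pair.} Take $m=1$, $\de=\ep/2$, $p=(1-\de,\de,0,\dots,0)$ and $\nu=1$. Then $\Delta=|1-(1-\de)^\ga-\de^\ga|$. For $\ga\ne1$, the ratio $\Delta/\de^{\ga\wedge1}$ is positive and continuous on $(0,1/2]$ and has a positive limit at $0$. Hence $R^*\gtrsim\ep^{2(\ga\wedge1)}$. This is the first bound, and it implies the other two when $K=2$.

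\smallskip
\noindent\textit{$3^\circ$. Many pairs.} Let $K\ge3$, $1\le m\le(K-1)/2$ and $\de=\frac1{2m}\wedge\frac{\ep}{2\sqrt m}$. Take $p_1=\dots=p_{2m}=\de$ and $p_{2m+1}=1-2m\de$. For every $\nu$ we have $\Delta=|2^\ga-2|\,m\de^\ga$, so
\[
R^*\gtrsim m^{2-2\ga}\wedge m^{2-\ga}\ep^{2\ga}.
\]
For $\ga<1$, choose $m=\lfloor(K-1)/2\rfloor\ge K/4$. For $1<\ga<2$, choose $m=\lfloor(K-1)/2\rfloor\wedge\lfloor\ep^{-2}\rfloor$. Then $m\ep^2\le1$, so the second term is the smaller one, and it is of order
\[
(K\wedge\ep^{-2})^{2-\ga}\ep^{2\ga}=K^{2-\ga}\ep^{2\ga}\wedge\ep^{4(\ga-1)} .
\]
This completes the proof. \hfill$\square$

\end{document}
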